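\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SA}{\mathsf{SA}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fvst}{\textsc{FVST}}

\begin{document}

\title[A $7/3$-approximation for FVST from three colors]{A $7/3$-approximation for feedback vertex set\\ in tournaments from three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprile, Drescher, Fiorini, and Huynh proved that one round of the Sherali--Adams hierarchy for feedback vertex set in tournaments can be rounded within a factor of $7/3$. We give a short, self-contained proof. The vertices of value less than $3/7$ split into three acyclic sets. This partition yields six explicit feedback vertex sets, whose average weight is at most $7/3$ times the value of the linear program.
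\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tournament with vertex weights $w:V(T)\to\Q_{\ge0}$. A set of vertices is a \emph{feedback vertex set} (FVS) if it meets every directed cycle of $T$. The problem \fvst{} is to find an FVS of least total weight, and $\OPT(T,w)$ denotes that weight.

We write $a\to b$ for an arc, and call $abc$ a \emph{triangle} if $a\to b\to c\to a$. A tournament without triangles is transitive, so an FVS is the same thing as a set meeting all triangles. This leads to the \emph{basic relaxation}
\[
P(T):=\{x\in[0,1]^{V(T)} : x_a+x_b+x_c\ge1 \text{ for every triangle } abc\},
\]
and selecting the vertices with $x_v\ge1/3$ in an optimal solution gives a $3$-approximation.

\subsection*{State of the Art}

Cai, Deng, and Zang~\cite{CDZ} lowered the factor to $5/2$ by proving that $P(T)$ is integral when $T$ avoids three particular tournaments on five vertices. Mnich, Vassilevska Williams, and V\'egh~\cite{MWV} combined that theorem with iterative rounding and a layering procedure to reach $7/3$. Aprile, Drescher, Fiorini, and Huynh~\cite{ADFH} simplified this method. They also proved that the factor $7/3$ holds against $\SA_1(T,w)$, the lower bound given by one round of the Sherali--Adams hierarchy on $P(T)$, and that no smaller factor does.

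Better factors are known against $\OPT(T,w)$. Lokshtanov et al.~\cite{LMMPPS} achieved $2$ with a randomized algorithm. Deterministic algorithms were found in 2026 with factor $9/4$ by Ghorbani and Mnich~\cite{GM}, with factor $2+\varepsilon$ by Li and Wu~\cite{LW} and independently by Ghorbani and Mnich (see~\cite{MS}), and with factor $2$ by Modak and Saurabh~\cite{MS}. A guarantee of this form does not imply the theorem of~\cite{ADFH}, since $\OPT(T,w)$ itself can be almost $\frac73\SA_1(T,w)$.

\subsection*{Our Contribution}

We reprove the main theorem of~\cite{ADFH}. The guarantee is the same, including the comparison with $\SA_1$, but the algorithm of~\cite{ADFH} is replaced by a simpler one.

\begin{theorem}\label{thm:main}
Given a tournament $T$ and weights $w:V(T)\to\Q_{\ge0}$, Algorithm~\ref{alg:main} finds in deterministic polynomial time a feedback vertex set $X$ with
\[
w(X)\le\tfrac73\SA_1(T,w)\le\tfrac73\OPT(T,w).
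\]
\end{theorem}

\begin{algorithm}[H]
\caption{\textsc{FVST}$(T,w)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE compute $x\in\SA_1(T)$ minimizing $\sum_v w(v)x_v$, and write $V_t:=\{v : 14x_v\ge t\}$
\STATE partition $V(T)\setminus V_6$ into acyclic sets $C_1,C_2,C_3$ (Section~\ref{sec:layers})\label{line:color}
\STATE for $j=1,2,3$, set $X_j:=V_6\cup(V_2\setminus C_j)$ and $Y_j:=V_5\cup(V_4\setminus C_j)$
\STATE return the cheapest of $X_1,X_2,X_3,Y_1,Y_2,Y_3$
\end{algorithmic}
\end{algorithm}

\subsection*{Comparison to Previous Work}

Our first step is taken from~\cite{ADFH}: the vertices with $x_v<3/7$ induce a \emph{light} tournament. The notions of diagonal and light tournament are theirs, and so is the short proof of Lemma~\ref{lem:light}, which we include.

From there, the argument of~\cite{ADFH} takes ten more lemmas. It examines configurations on five, seven, and eight vertices in order to apply the theorem of Cai, Deng, and Zang inside a weighted layering procedure with restarts. It also solves a sequence of further linear programs and uses complementary slackness to pay for the resulting set. We need none of these ingredients. The observation that replaces the structural analysis is Lemma~\ref{lem:links}: in a light tournament, the out-neighbors of a vertex that share a triangle with it form an acyclic set. It follows that light tournaments split into three acyclic sets. With such a partition, fixed thresholds round a single fractional solution, and the factor is read off a table.

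The remaining steps also have precedents. Layers grown from a vertex of minimum in-degree are used in~\cite{MWV,ADFH}. Klingelhoefer and Newman~\cite{KN} color tournaments by reusing colors periodically along a sequence of layers. They obtain eight colors for a larger class of tournaments, which they also call light. Rounding a fractional cover of a hypergraph with the help of a coloring is an idea of Aharoni, Holzman, and Krivelevich~\cite{AHK}, used algorithmically in~\cite{Kri}, and our six sets are an instance of it.

\subsection*{Paper Outline}

Section~\ref{sec:SA} defines the relaxation. Section~\ref{sec:light} proves the two facts about light tournaments that we need, and Section~\ref{sec:layers} constructs the three acyclic sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:algorithm}. Section~\ref{sec:conclusion} ends with a question.

\section{The Sherali--Adams Hierarchy}\label{sec:SA}

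Only the first level of the hierarchy~\cite{SA} is needed. Multiply each inequality defining $P(T)$ by $x_d$ and by $1-x_d$, for each vertex $d$. Then replace $x_d^2$ by $x_d$, and replace each product $x_ax_d$ with $a\ne d$ by a new variable $x_{ad}=x_{da}$. For $n=|V(T)|$, the result is a linear system with $O(n^2)$ variables and $O(n^4)$ inequalities. Its projection onto the original variables is $\SA_1(T)\subseteq P(T)$, and $\SA_1(T,w)$ is the minimum of $\sum_v w(v)x_v$ over $\SA_1(T)$. The incidence vector of an FVS is feasible, with $x_{ad}:=x_ax_d$. Hence $\SA_1(T,w)\le\OPT(T,w)$.

Multiplying the inequality of a triangle $\{a,b,c\}$ by $1-x_b$, and by $x_d$ for $d\notin\{a,b,c\}$, gives
\begin{align}
x_a+x_b+x_c&\ge1+x_{ab}+x_{bc},\label{eq:one}\\
x_{ad}+x_{bd}+x_{cd}&\ge x_d.\label{eq:two}
\end{align}
These are the only new inequalities used in the proof of Theorem~\ref{thm:main}.

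\section{Diagonals and Light Tournaments}\label{sec:light}

Following~\cite{ADFH}, two distinct vertices form a \emph{diagonal} if they complete the same arc to a triangle. A triangle is \emph{heavy} if at least two of its three pairs are diagonals, and a tournament is \emph{light} if it has no heavy triangle. Subtournaments of light tournaments are light.

\begin{lemma}[\cite{ADFH}]\label{lem:light}
For every $x\in\SA_1(T)$, the subtournament $T'$ induced by $\{v : x_v<3/7\}$ is light.
\end{lemma}

\begin{proof}
Let $ab$ be a diagonal of $T'$, witnessed by triangles $auv$ and $buv$ of $T'$. Apply \eqref{eq:one} to the first triangle and \eqref{eq:two} to the second:
\[
x_u+x_a+x_v\ge1+x_{au}+x_{av},\qquad x_{ab}+x_{au}+x_{av}\ge x_a.
\]
The sum of the two gives $x_{ab}\ge1-x_u-x_v>1/7$. By \eqref{eq:one}, the three values on a heavy triangle of $T'$ would therefore add up to more than $9/7$. But each of them is less than $3/7$.
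\end{proof}

Define the \emph{out-link} and the \emph{in-link} of a vertex $z$ by
\[
L^+(z):=\{b : z\to b\to a\to z\text{ for some }a\},\qquad
L^-(z):=\{a : z\to b\to a\to z\text{ for some }b\}.
\]
A set of vertices is \emph{acyclic} if it contains no triangle. The next lemma is the only place where we use the absence of heavy triangles.

\begin{lemma}\label{lem:links}
In a light tournament, $L^+(z)$ and $L^-(z)$ are acyclic for every vertex $z$.
\end{lemma}

\begin{proof}
Reversing all arcs preserves lightness and exchanges the two links, so it suffices to treat $L^+(z)$. Suppose that it contains a triangle $b_1b_2b_3$. This triangle is not heavy, so after a cyclic relabeling neither $b_1b_2$ nor $b_2b_3$ is a diagonal.

For each $i$, choose $a_i$ such that $zb_ia_i$ is a triangle. The $a_i$ are in-neighbors of $z$, so they differ from $b_1,b_2,b_3$. If $b_i\to a_j$ with $i\neq j$, then $b_ib_j$ is a diagonal, witnessed by the arc $a_j\to z$. Therefore
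\[
a_1\to b_2,\qquad a_2\to b_1,\qquad a_3\to b_2.
\]
For $i=1,2$, the triangles $b_ib_{i+1}a_{i+1}$ and $zb_{i+1}a_{i+1}$ now show that $zb_i$ is a diagonal.

Since $a_2\to b_1\to a_1$, we have $a_1\ne a_2$. Choose $\{i,j\}=\{1,2\}$ with $a_j\to a_i$. The triangles $a_ib_ja_j$ and $zb_ja_j$ show that $za_i$ is a diagonal. Thus $zb_ia_i$ is heavy, a contradiction.
\end{proof}

\section{The Layering Procedure}\label{sec:layers}

Let $N^-[z]$ consist of $z$ and its in-neighbors. For disjoint sets $A$ and $B$, write $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$. Every nonempty acyclic set $B$ has a \emph{sink}, that is, a vertex $z\in B$ with $B\subseteq N^-[z]$.

Algorithm~\ref{alg:layers} removes two layers $A_i,B_i$ at a time from the set $W_i$ of remaining vertices. Neighborhoods and links always refer to the whole input tournament, not to the part induced by $W_i$.

\begin{algorithm}[H]
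\caption{\textsc{Layers}$(T)$}\label{alg:layers}
\begin{algorithmic}[1]
\REQUIRE a strongly connected light tournament $T$
\ENSURE a partition of $V(T)$ into three acyclic sets
\STATE $W_1\gets V(T)$, \ $z_1\gets$ a vertex of minimum in-degree
\FOR{$i=1,2,\dots$}
\STATE $A_i\gets W_i\cap N^-[z_i]$, \ $B_i\gets W_i\cap L^+(z_i)$, \ $W_{i+1}\gets W_i\setminus(A_i\cup B_i)$
\STATE if $B_i=\varnothing$, leave the loop; otherwise $z_{i+1}\gets$ the sink of $B_i$
\ENDFOR
\STATE return $C_1:=\bigcup_i A_i$, \ $C_2:=\bigcup_{i\text{ odd}}B_i$, \ $C_3:=\bigcup_{i\text{ even}}B_i$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:color}
The vertex set of a light tournament $T$ can be partitioned in polynomial time into three acyclic sets, some of which may be empty.
\end{lemma}

\begin{proof}
Every triangle lies within a strong component, so we may treat the components separately and assume that $T$ is strongly connected. Run Algorithm~\ref{alg:layers}. Each $B_i$ is acyclic by Lemma~\ref{lem:links}, so the sinks exist. The layers are disjoint and $z_1\in A_1$, so the loop ends at some step $k\le|V(T)|$, with $B_k=\varnothing$. Put $B_0:=\varnothing$.

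A vertex of $W_{i+1}$ is an out-neighbor of $z_i$ outside $L^+(z_i)$, and hence sends no arc to $N^-[z_i]$. Together with the choice of $z_i$, this gives
\begin{equation}\label{eq:forward}
A_i\cup B_{i-1}\subseteq N^-[z_i]\quad\text{and}\quad N^-[z_i]\Rightarrow W_{i+1}\qquad(1\le i\le k).
\end{equation}

\emph{The layers cover $V(T)$.} Since $B_k=\varnothing$, every vertex outside $W_{k+1}$ lies in one of the sets $A_i\cup B_{i-1}$. By \eqref{eq:forward}, no arc leaves $W_{k+1}$. As $T$ is strongly connected and $z_1\notin W_{k+1}$, the set $W_{k+1}$ is empty.

\emph{Each $A_i$ is acyclic.} All vertices of $A_i\setminus\{z_i\}$ point to $z_i$, so by Lemma~\ref{lem:links} it is enough to show that each such vertex $a$ lies in $L^-(z_i)$. That is, we need a path $z_i\to u\to a$. For $i=1$, if there were no such path, then $N^-[a]\subseteq N^-[z_1]\setminus\{z_1\}$, contrary to the choice of $z_1$. (This is Landau's classical argument~\cite{Lan}.) For $i\ge2$ we have $z_i\in L^+(z_{i-1})$, so $z_i\to u\to z_{i-1}$ for some $u$. Since $a\in W_i$, applying \eqref{eq:forward} at step $i-1$ gives $u\to a$.

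\emph{Each $C_j$ is acyclic.} By \eqref{eq:forward}, we have $A_i\Rightarrow A_m$ for $m\ge i+1$ and $B_i\Rightarrow B_m$ for $m\ge i+2$. A triangle within $C_j$ would thus lie in a single layer, and all layers are acyclic.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

It remains to check that the six sets are feasible and to add up their weights.

\begin{mainagain}
Given a tournament $T$ and weights $w:V(T)\to\Q_{\ge0}$, Algorithm~\ref{alg:main} finds in deterministic polynomial time a feedback vertex set $X$ with
$w(X)\le\frac73\SA_1(T,w)\le\frac73\OPT(T,w)$.
\end{mainagain}

\begin{proof}
The linear program has polynomial size. Since $V(T)\setminus V_6=\{v : x_v<3/7\}$, Lemmas~\ref{lem:light} and~\ref{lem:color} carry out line~\ref{line:color} in polynomial time.

Each of the six sets has the form $V_h\cup(V_\ell\setminus C_j)$, where $(\ell,h)$ is $(2,6)$ or $(4,5)$. In both cases $\ell+2h=14$. Suppose that a triangle $abc$ avoids this set. Then all three of its vertices satisfy $14x_v<h$. One of them lies outside the acyclic set $C_j$, and so satisfies $14x_v<\ell$. Hence $14(x_a+x_b+x_c)<14$, contradicting $x\in P(T)$. So all six sets are feedback vertex sets.

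A vertex outside $V_6$ lies in exactly one $C_j$. The number of sets containing a vertex $v$ is therefore as follows.
\[
\begin{array}{c|ccccc}
14x_v & [0,2) & [2,4) & [4,5) & [5,6) & [6,14]\\ \hline
\text{among } X_1,X_2,X_3 & 0&2&2&2&3\\
\text{among } Y_1,Y_2,Y_3 & 0&0&2&3&3\\ \hline
\text{total} & 0&2&4&5&6
\end{array}
\]
In every column the total is at most $14x_v$. The cheapest set $X$ thus satisfies
\[
6\,w(X)\le\sum_{j=1}^3\bigl(w(X_j)+w(Y_j)\bigr)\le14\sum_v w(v)x_v=14\SA_1(T,w)\le14\OPT(T,w).\qedhere
\]
\end{proof}

As in~\cite{ADFH}, and with the same example, the theorem determines the integrality gap.

\begin{corollary}[\cite{ADFH}]
The supremum of $\OPT(T,w)/\SA_1(T,w)$ over all instances with $\SA_1(T,w)>0$ is $7/3$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the upper bound. For the lower bound, take unit weights on $n$ vertices. Setting all $x_a=3/7$ and all $x_{ab}=1/7$ satisfies the system of Section~\ref{sec:SA}, so $\SA_1(T,w)\le3n/7$. A uniformly random tournament has an acyclic set of size $k$ with probability at most $n^k2^{-k(k-1)/2}$, which is less than $1$ for $k>2\log_2n+1$. So some $T$ has $\OPT(T,w)\ge n-2\log_2n-1$.
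\end{proof}

\section{Conclusion}\label{sec:conclusion}

In this proof the Sherali--Adams inequalities have a single purpose: they force the vertices of value less than $3/7$ to split into three acyclic sets. The six candidate solutions depend only on $T$ and $x$, so once the linear program is solved, the weights are needed only for the final comparison. We do not know whether two acyclic sets suffice in Lemma~\ref{lem:color}.

\begin{thebibliography}{99}

\bibitem{AHK}
R.~Aharoni, R.~Holzman, and M.~Krivelevich.
On a theorem of Lov\'asz on covers in $r$-partite hypergraphs.
\emph{Combinatorica}, 16(2):149--174, 1996.

\bibitem{ADFH}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh.
A simple $7/3$-approximation algorithm for feedback vertex set in tournaments.
arXiv:2008.08779, 2020. Journal version: \emph{Discrete Appl. Math.}, 337:149--160, 2023. Our comparisons refer to the arXiv version.

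\bibitem{CDZ}
M.-C. Cai, X.~Deng, and W.~Zang.
An approximation algorithm for feedback vertex sets in tournaments.
\emph{SIAM J. Comput.}, 30(6):1993--2007, 2001.

\bibitem{GM}
E.~Ghorbani and M.~Mnich.
A $9/4$-approximation for directed feedback vertex sets in quasi-transitive digraphs.
In \emph{ICALP 2026}, LIPIcs 374, 96:1--96:16, 2026.

\bibitem{KN}
F.~Klingelhoefer and A.~Newman.
Coloring tournaments with few colors: Algorithms and complexity.
arXiv:2305.02922, 2023.

\bibitem{Kri}
M.~Krivelevich.
Approximate set covering in uniform hypergraphs.
\emph{J. Algorithms}, 25(1):118--143, 1997.

\bibitem{Lan}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
\emph{Bull. Math. Biophys.}, 15:143--148, 1953.

\bibitem{LW}
H.~Li and Z.~Wu.
A deterministic $(2+\varepsilon)$-approximation for weighted feedback vertex set in tournaments.
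arXiv:2609.15220, 2026.

\bibitem{LMMPPS}
D.~Lokshtanov, P.~Misra, J.~Mukherjee, F.~Panolan, G.~Philip, and S.~Saurabh.
$2$-approximating feedback vertex set in tournaments.
\emph{ACM Trans. Algorithms}, 17(2):11:1--11:14, 2021.

\bibitem{MWV}
M.~Mnich, V.~Vassilevska Williams, and L.~A. V\'egh.
A $7/3$-approximation for feedback vertex sets in tournaments.
In \emph{ESA 2016}, LIPIcs 57, 67:1--67:14, 2016.

\bibitem{MS}
S.~Modak and S.~Saurabh.
A deterministic $2$-approximation for feedback vertex set in tournaments.
arXiv:2612.13172, 2026.

\bibitem{SA}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
\emph{SIAM J. Discrete Math.}, 3(3):411--430, 1990.

\end{thebibliography}

\end{document}
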